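\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title{\bf The blow-up rate for the semilinear wave equation with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study blow-up solutions of
\[
u_{tt}-\Delta u+|u_t|^{m-1}u_t=|u|^{p-1}u,\qquad 1<m<p,
\]
in $\R^n$ or in a domain with Dirichlet conditions. Finite time blow-up has been known since the work of Georgiev and Todorova. To our knowledge, the rate has been determined only for damping terms of at most linear growth. We prove that every blow-up solution has the rate $(T-t)^{-\beta}$, where $\beta=\max\{\frac2{p-1},\frac m{p-m}\}$, with matching upper and lower bounds for the local energy norm on balls of radius $(T-t)^{\beta(p-1)/2}$. For $m\ge\frac{2p}{p+1}$, the result covers all Sobolev subcritical $p$, and the upper bound holds in every backward light cone, with no non-characteristic assumption. For $m<\frac{2p}{p+1}$, it covers a range of $p$ containing that of Georgiev and Todorova. The proof rests on a Lyapunov functional with a time-dependent weight.
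\end{abstract}

\section{Introduction}

\subsection{Motivation of the problem}
We are interested in real-valued solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_{tt}-\Delta u+|u_t|^{m-1}u_t=|u|^{p-1}u,& x\in\Omega,\ t>0,\\[2pt]
u=0,& x\in\partial\Omega,\ t>0,
\end{array}\right.
\end{equation}
where $n\ge1$, and $\Omega$ is either $\R^n$ or a domain with compact $C^1$ boundary. We always assume that
\begin{equation}\label{range}
1<m<p,\qquad (n-2)p<n+2 .
\end{equation}

Equation \eqref{eq} is the basic model for the competition between a source and a nonlinear friction. For linear damping, blow-up goes back to Levine \cite{Le}. Georgiev and Todorova \cite{GT} treated $m>1$ in bounded domains, for $(n-2)p\le n$. They showed that solutions are global when $m\ge p$, and that data of sufficiently negative energy blow up when $m<p$. The blow-up criterion was extended in \cite{LS,V}, and the local theory was extended to $p\frac{m+1}m<\frac{2n}{n-2}$ in \cite{STV,BL}. See \cite{LZ} for recent work on related models. The blow-up results in these papers come from differential inequalities for integrals over $\Omega$. They do not identify the size of the solution near a singularity, or the length scale on which the singularity forms.

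\medskip
The associated ODE $v''+|v'|^{m-1}v'=|v|^{p-1}v$ suggests an answer. Balancing the source against $v''$ gives the rate $(T-t)^{-2/(p-1)}$, and balancing it against the damping gives $(T-t)^{-m/(p-m)}$. The two rates coincide when $m$ equals
\[
m_*=\frac{2p}{p+1},
\]
an exponent familiar from the study of such ODEs \cite{So}. We set
\begin{equation}\label{exp}
\beta=\max\Big\{\frac2{p-1},\frac m{p-m}\Big\},\qquad \sigma=\frac{\beta(p-1)}2\ge1,\qquad \mu=\beta(p+1)-n\sigma .
\end{equation}
By \eqref{range}, we have $\mu>0$. We speak of \emph{strong damping} when $m\ge m_*$, so that $\beta=\frac m{p-m}$. We speak of \emph{weak damping} when $m<m_*$, so that $\beta=\frac2{p-1}$ and $\sigma=1$.

\medskip
Without damping, Merle and Zaag \cite{MZ1,MZ2,MZ3} proved the ODE rate for $(n-1)p\le n+3$, building on the Lyapunov functional of Antonini and Merle \cite{AM}. For larger subcritical $p$, weaker or conditional bounds are given in \cite{KSV,HZ3,Ka}; see also \cite{Z}. Hamza and Zaag \cite{HZ1,HZ2} extended the ODE rate to equations containing a term $g(u_t)$, under the restriction $|g(v)|\le C(1+|v|)$. These are the results closest to ours. Sources with a logarithmic factor, which break the scaling invariance, are considered in \cite{H,HZ4}.

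\medskip
Two obstacles appear when $m>1$. First, the Lyapunov functionals of these papers come from a multiplier containing $x\cdot\nabla u$. Against the damping, it produces the term $|u_t|^m|\nabla u|$. The energy and the dissipation control $\nabla u$ in $L^2$ and $u_t$ in $L^{m+1}$, and this is enough only for $m\le1$. Second, for $m>m_*$ the damping is not a perturbation. It changes the rate, and the natural length $(T-t)^\sigma$ is much smaller than the width of the light cone.

\subsection{Outline of the proof}
Our argument resembles the construction of Hamza \cite{H} for a logarithmic source at the conformal exponent. There, the weight in similarity variables depends on time and is tuned to the ODE rate, so that the loss of scaling invariance is turned into dissipation. The weighted energy is then corrected by a virial term and by an explicit function of time. This gives bounds on time averages, and a second flux identity removes the remaining loss.

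We use a different weight, which lives on the scale $(T-t)^\sigma$ and decreases in time at each fixed $x$. We multiply the equation only by $u_t$ and $u$, so the term $|u_t|^m|\nabla u|$ never appears. The time derivative of the weight, combined with the virial term, gives a coercive dissipation. This absorbs the energy flux, with the help of the damping when $m\ge m_*$. The weight vanishes at a finite time, which replaces the usual blow-up criterion for the functional. The pairing of energy and virial goes back to \cite{Le,GT}, and we handle the lower order terms as in the test function method \cite{MP}.

This first step bounds time averages at every point and every scale. To obtain bounds at each time, we rescale around a point of concentration, chosen by the doubling argument of \cite{PQS}. For strong damping, the dissipation forces the limit to be stationary, and the averaged bounds force it to vanish. For weak damping, the limit solves the undamped equation. We then use a second identity, for the flux through null hyperplanes, in which the potential does not appear. The positivity of this flux is known in relativity as the null energy condition.

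\subsection{Main results}
We extend $u$ by zero outside $\Omega$, and write
\[
e=\frac12u_t^2+\frac12|\nabla u|^2-\frac{|u|^{p+1}}{p+1},\qquad A=u_t^2+|\nabla u|^2+|u|^{p+1}.
\]
Let $\mathcal O$ be a relatively open subset of $\R^n\times[0,\infty)$. We call $u$ a \emph{solution in $\mathcal O$} if the following hold:
\begin{itemize}
\item for each $\chi\in C_c^\infty(\mathcal O)$, we have $\chi u\in C_tH^1_0(\Omega)\cap C^1_tL^2(\Omega)$ and $\chi u_t\in L^{m+1}_{t,x}$;
\item equation \eqref{eq} holds in the sense of distributions in $\mathcal O\cap(\Omega\times(0,\infty))$;
\item for each $\varphi\in C^1_c(\mathcal O)$, we have, in integrated form,
\begin{equation}\label{en}
\frac d{dt}\int\varphi e\,dx=-\int\varphi|u_t|^{m+1}dx+\int\varphi_te\,dx-\int u_t\nabla u\cdot\nabla\varphi\,dx .
\end{equation}
\end{itemize}
Identity \eqref{en} is automatic if $(n-2)p\le n$ or $p\frac{m+1}m\le\frac{2n}{n-2}$. Indeed, the source is then locally in $L^1_tL^2_x$ or in $L^{(m+1)/m}_{t,x}$, and one regularizes in time as in \cite{LiS}.

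A \emph{finite energy solution on $[0,T)$} is a solution in $\R^n\times[0,T)$ such that $u\in C([0,T);H^1_0)\cap C^1([0,T);L^2)$ and $u_t\in L^{m+1}(\Omega\times(0,T'))$ for all $T'<T$. By approximation, \eqref{en} then holds for every bounded Lipschitz function $\varphi(x)$. Such a solution \emph{blows up at $T<\infty$} if $\|u(t)\|_{H^1}+\|u_t(t)\|_{L^2}$ is unbounded on $[0,T)$.

\medskip
We fix the constants
\[
\kappa=\min\Big\{1,\frac\mu2\Big\},\qquad N=\beta(p+1)+3,\qquad \lambda=\frac{p+3}{4(p+1)},\qquad c_0=\frac{p-1}{4(p+1)} .
\]
We put $\delta=1$ for strong damping and $\delta=\frac{c_0\kappa}{2N}$ for weak damping. For $x_0\in\R^n$ and $0<T\le1$, let
\[
\cC(x_0,T)=\{(x,t):\ 0\le t<T-\delta|x-x_0|\}.
\]
Take $x_1\in\R^n$ and $0<h<T_1\le T-\delta|x_1-x_0|$. For $0\le t\le T_1-h$, define
\begin{equation}\label{weight}
\begin{gathered}
\tau=T_1-t,\qquad y=\frac{\delta(x-x_1)}{\tau^\sigma},\qquad \zeta=\Big(1-\frac h\tau-|y|^2\Big)_+,\\
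\varphi=\tau^\kappa\zeta^N,\qquad \psi=-\varphi_t,\qquad \rho=\tau^{\kappa-1}\zeta^{N-1},
\end{gathered}
\end{equation}
and
\begin{equation}\label{L}
\cL(t)=\int\varphi e\,dx-\lambda\int\psi\,uu_t\,dx-\theta\tau^{\kappa-\mu}.
\end{equation}

\begin{thm}[A Lyapunov functional]\label{t1}
There are $\theta,c>0$, depending only on $n,m,p$, such that for every solution $u$ in $\cC(x_0,T)$ and all $0\le t\le t'\le T_1-h$,
\[
\cL(t')-\cL(t)\le-c\int_t^{t'}\!\!\int\big(\varphi|u_t|^{m+1}+\rho A\big)\,dx\,dt''.
\]
Moreover, $\cL(t)\ge-\theta h^{\kappa-\mu}$ on $[0,T_1-h]$.
\end{thm}

In the remaining statements, we add one assumption, which concerns only weak damping:
\begin{equation}\label{H}
\text{if $m<m_*$ and $n\ge3$, then}\quad p\le1+\frac{4n}{(n-2)(n+1)} .
\end{equation}

\begin{thm}[Local upper bound]\label{t2}
Assume \eqref{H}. Let $0<T\le1$, and let $u$ be a solution in $\cC(x_0,T)$ with
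\[
M=\int_{B(x_0,T/\delta)}\big(u_t^2+|\nabla u|^2+u^2\big)(x,0)\,dx<\infty .
\]
Then, for all $t\in[\frac34T,T)$ and with $B_t=B(x_0,\frac12(T-t)^\sigma)$,
\begin{equation}\label{upper}
\int_{B_t}A(x,t)\,dx+\int_{2t-T}^t\int_{B_t}|u_t|^{m+1}dx\,dt'\le K(T-t)^{-\mu}.
\end{equation}
The constant $K$ depends only on $n,m,p,\Omega$ and an upper bound for $M/T$.
\end{thm}

\begin{thm}[Blow-up rate for equation \eqref{eq}]\label{t3}
Assume \eqref{H}, and let $u$ be a finite energy solution which blows up at $T<\infty$. Then:

\smallskip\noindent
i) There are $\e_0=\e_0(n,m,p)>0$ and $K<\infty$ such that, for all $t$ close to $T$,
\begin{equation}\label{rate}
\e_0\le Z(t):=(T-t)^{\mu}\sup_{x_0\in\R^n}\int_{B(x_0,(T-t)^\sigma)}\big(u_t^2+|\nabla u|^2+|u|^{p+1}\big)\,dx\le K .
\end{equation}
The lower bound holds for all $t\in[0,T)$.

\smallskip\noindent
ii) The rate is attained by $u$ itself:
\[
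\limsup_{t\to T}\ (T-t)^\mu\sup_{x_0\in\R^n}\int_{B(x_0,(T-t)^\sigma)}|u|^{p+1}dx>0 .
\]
In particular, if $n=1$, then $0<\limsup_{t\to T}(T-t)^\beta\|u(t)\|_{L^\infty}<\infty$.
\end{thm}

\begin{cor}\label{cor}
Let $\Omega$ be bounded and $(n-2)p\le n$. Then the maximal existence time is a continuous function of the data, from $H^1_0\times L^2$ to $(0,\infty]$.
\end{cor}

\begin{nb}
Set $w(y,s)=(T-t)^\beta u(x_0+(T-t)^\sigma y,t)$, with $s=-\ln(T-t)$. Then \eqref{upper} bounds $w(s)$ in $H^1(B(0,\frac12))$, as in the theorem of Merle and Zaag. For strong damping, the second term in \eqref{upper} says that $|u_t|\lesssim(T-t)^{-\beta-1}$ in $L^{m+1}$ average, which is again the ODE rate.
\end{nb}

\begin{nb}
For strong damping, $\cC(x_0,T)$ is the backward light cone. Hence \eqref{upper} holds at every point of the blow-up graph, characteristic or not. The conformal exponent plays no role.
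\end{nb}

\begin{nb}
Condition \eqref{H} holds in the ranges of \cite{GT,STV,BL}. This is clear when $(n-2)p\le n$. If $m<m_*$ and $p\frac{m+1}m\le\frac{2n}{n-2}$, then $\frac{3p+1}2<\frac{2n}{n-2}$. This means $p<1+\frac8{3(n-2)}$, which implies \eqref{H}.
\end{nb}

\begin{nb}
For weak damping, two questions remain open. We do not know whether \eqref{H} can be removed; it is used only in Lemma \ref{cons}. Also, since $\delta$ is small, Theorem \ref{t2} does not reach all non-characteristic points beyond the first blow-up time.
\end{nb}

Below, $C$ denotes constants depending only on $n,m,p$, unless stated otherwise. Section \ref{s2} contains the proof of Theorem \ref{t1} and the resulting bounds on time averages. Theorem \ref{t2} is proved in Section \ref{s3}, and Theorem \ref{t3} and Corollary \ref{cor} in Section \ref{s4}. Two technical lemmas are left to the appendices.

\section{Proof of Theorem \ref{t1} and bounds for time averages}\label{s2}

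For $z=(x,t)$, set
\[
d(z)=\min\Big\{T-t-\delta|x-x_0|,\ t-\frac T4\Big\}.
\]
This function is $1$-Lipschitz for the norm $|z|=|x|+|t|$, and $\{d>0\}$ is a bounded subset of $\cC(x_0,T)$. Our goal in this section is the following statement, in which $\Lambda=3^\sigma/\delta$.

\begin{prop}\label{avg}
Let $u$ and $M$ be as in Theorem \ref{t2}, and put $K_0=C(1+M/T)$, with $C$ large enough. If $z_1=(x_1,t_1)$ and $0<h\le d(z_1)/3$, then
\begin{gather}
\int_{t_1-h}^{t_1+h}\!\int_{B(x_1,h^\sigma)}\Big(\frac Ah+|u_t|^{m+1}\Big)dx\,dt\le K_0h^{-\mu},\label{A}\\
\int_{B(x_1,h^\sigma)}\big(u_t^2+|\nabla u|^2\big)(x,t_1)\,dx\le K_0h^{-\mu}+C\int_{B(x_1,\Lambda h^\sigma)}|u(x,t_1)|^{p+1}dx.\label{B}
\end{gather}
\end{prop}

\subsection{Properties of the weight}
We use the notation \eqref{weight} and write $\xi=\tau\zeta$. Note that $\xi\le\tau\le1$.

\begin{lem}\label{lw}
The function $\varphi$, extended by zero for $t>T_1-h$, belongs to $C^2_c(\cC(x_0,T))$. On the set $\{\zeta>0\}$, we have
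\begin{equation}\label{w1}
\varphi=\xi\rho,\qquad \kappa\rho\le\psi\le C\rho,\qquad |\nabla\varphi|\le2N\delta\,\xi^{1-\sigma}\rho,\qquad |\psi_t|+|\nabla\psi|\le C\xi^{-\sigma}\rho .
\end{equation}
Furthermore,
\begin{equation}\label{w2}
\int_{\{\zeta>0\}}\rho\,\xi^{-\beta(p+1)}dx\le C\tau^{\kappa-1-\mu}.
\end{equation}
\end{lem}

\begin{proof}
On the support of $\varphi$, we have $\tau\ge h$ and $\delta|x-x_1|<\tau^\sigma\le\tau$. Thus $t+\delta|x-x_0|<T_1+\delta|x_1-x_0|\le T$. Since $N>3$, the first claim follows.

Differentiating, we find
\[
\psi=\rho\Big(\kappa\zeta+N\frac h\tau+2N\sigma|y|^2\Big).
\]
Since $\zeta+\frac h\tau+|y|^2=1$, the last factor lies between $\kappa$ and $2N\sigma$. In the same way,
\[
|\nabla\varphi|\le2N\delta\tau^{1-\sigma}\rho,\qquad |\psi_t|\le\frac{C\rho}{\tau\zeta},\qquad |\nabla\psi|\le\frac{C\rho}{\tau^\sigma\zeta}.
\]
As $\sigma\ge1$ and $\zeta,\tau\le1$, this gives \eqref{w1}. Finally, $\rho\,\xi^{-\beta(p+1)}=\tau^{\kappa-1-\beta(p+1)}\zeta^2$, and $\{\zeta>0\}$ has volume at most $C\tau^{n\sigma}$. This proves \eqref{w2}.
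\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Since $m<p$, the function $\psi u$ is an admissible test function in \eqref{eq}. We obtain
\[
\frac d{dt}\int\psi uu_t=\int\psi\big(u_t^2-|\nabla u|^2+|u|^{p+1}-u|u_t|^{m-1}u_t\big)+\int\psi_tuu_t-\int u\nabla u\cdot\nabla\psi .
\]
Let $G=\int\varphi e-\lambda\int\psi uu_t$. We combine the last identity with \eqref{en}, using $\varphi_t=-\psi$ and $\frac12-\lambda=\lambda-\frac1{p+1}=c_0$. This yields
\begin{equation}\label{G}
G'=-\int\varphi|u_t|^{m+1}-\int\psi\Big(\big(\tfrac12+\lambda\big)u_t^2+c_0|\nabla u|^2+c_0|u|^{p+1}\Big)+\Sigma_1+\Sigma_2+\Sigma_3,
\end{equation}
where
\begin{gather*}
\Sigma_1=\lambda\int u\,\big(\nabla u\cdot\nabla\psi-\psi_tu_t\big),\qquad
\Sigma_2=\lambda\int\psi\,u|u_t|^{m-1}u_t,\\
\Sigma_3=-\int u_t\nabla u\cdot\nabla\varphi .
\end{gather*}
By \eqref{w1}, the second term on the right of \eqref{G} is at most $-c_0\kappa\int\rho A$.

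Let $\e>0$. From \eqref{w1}, \eqref{w2}, and the inequalities \eqref{Y1} and \eqref{Y2} of Appendix \ref{appA}, we get
\begin{equation}\label{S}
|\Sigma_1|+|\Sigma_2|\le\e\int\big(\varphi|u_t|^{m+1}+\rho A\big)+C_\e\tau^{\kappa-1-\mu}.
\end{equation}
For strong damping, \eqref{w1} and \eqref{Y3} show that $|\Sigma_3|$ obeys the same bound. For weak damping, $\sigma=1$, and the choice of $\delta$ gives
\[
|\Sigma_3|\le N\delta\int\rho\,\big(u_t^2+|\nabla u|^2\big)\le\frac{c_0\kappa}2\int\rho A .
\]
Taking $\e$ small, we find in both cases
\[
G'\le-c\int\big(\varphi|u_t|^{m+1}+\rho A\big)+C_1\tau^{\kappa-1-\mu}.
\]
Since $\frac d{dt}\tau^{\kappa-\mu}=(\mu-\kappa)\tau^{\kappa-1-\mu}$, the first claim follows with $\theta=C_1/(\mu-\kappa)$.

At $t=T_1-h$, both $\varphi$ and $\psi$ vanish identically. Therefore $\cL(t)\ge\cL(T_1-h)=-\theta h^{\kappa-\mu}$. \qed

\subsection{Proof of Proposition \ref{avg}}
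We apply Theorem \ref{t1} with $T_1=t_1+3h$. This is allowed because $3h\le d(z_1)$, and we have $T_1\ge T/4$. At $t=0$, we have $\varphi\le1$ and $\psi\le C/T$, and the potential term in $\cL$ is nonpositive. Hence $\cL(0)\le CM/T$. Since $h^{\kappa-\mu}\ge1$, Theorem \ref{t1} gives
\begin{equation}\label{GG}
G(t_1)+\int_0^{T_1-h}\!\!\int\big(\varphi|u_t|^{m+1}+\rho A\big)dx\,dt\le C\Big(1+\frac MT\Big)h^{\kappa-\mu}.
\end{equation}
Here each of the two terms on the left is bounded separately by the right-hand side.

If $|t-t_1|\le h$ and $|x-x_1|\le h^\sigma$, then $2h\le\tau\le4h$ and $\zeta\ge\frac14$. On this set, $\varphi\ge h^\kappa/C$ and $\rho\ge h^{\kappa-1}/C$. This proves \eqref{A}.

Next, by \eqref{w1} and \eqref{Y1},
\[
\lambda\psi|uu_t|\le C\varphi\,\xi^{-\sigma}|uu_t|\le\frac14\varphi u_t^2+\varphi|u|^{p+1}+C\varphi\,\xi^{-\beta(p+1)} .
\]
Using \eqref{w2} and $\varphi\le\tau\rho$, we deduce that, at time $t_1$,
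\[
\frac14\int\varphi\big(u_t^2+|\nabla u|^2\big)\le G(t_1)+2\int\varphi|u|^{p+1}+Ch^{\kappa-\mu}.
\]
At that time, $\varphi\le(3h)^\kappa$, and $\varphi$ is supported in $B(x_1,\Lambda h^\sigma)$. Together with the bound on $G(t_1)$, this gives \eqref{B}. \qed

\section{Proof of Theorem \ref{t2}}\label{s3}

In view of \eqref{B}, it remains to bound the potential energy at each time. For $z=(x,t)$ and $0<h\le d(z)/2$, let
\[
\Theta(z,h)=h^\mu\int_{B(x,h^\sigma)}|u(x',t)|^{p+1}dx' .
\]
This quantity is continuous and nondecreasing in $h$. The main step is the following.

\begin{prop}\label{nc}
Under the assumptions of Theorem \ref{t2}, there is $c_1\in(0,\frac12]$, depending only on $n,m,p,\Omega$ and an upper bound for $K_0$, such that $\Theta(z,c_1d(z))\le1$ whenever $d(z)>0$.
\end{prop}

We first prove a Liouville theorem, which is needed only for weak damping. We then prove the proposition and conclude.

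\subsection{A Liouville theorem for the undamped equation}

\begin{lem}\label{liou}
Assume that $n\le2$ or $p\le1+\frac{4n}{(n-2)(n+1)}$. Let $U\in L^\infty_{loc}(\R;H^1_{loc}(\R^n))$, with $U_s\in L^\infty_{loc}(\R;L^2_{loc}(\R^n))$, be a distributional solution of
\begin{equation}\label{und}
U_{ss}-\Delta U=|U|^{p-1}U\quad\text{in }\R^n\times\R .
\end{equation}
Suppose that
\[
I(R):=\frac1R\int_{-R}^R\int_{B(0,R)}\big(U_s^2+|\nabla U|^2+|U|^{p+1}\big)dy\,ds\longrightarrow0\quad\text{as }R\to\infty .
\]
Then $U=0$.
\end{lem}

\begin{proof}
Let $\omega$ be a unit vector and $X=\partial_s+\omega\cdot\nabla$. By Lemma \ref{cons}, for all $\phi\in C_c^\infty(\R^{n+1})$,
\begin{equation}\label{mom}
\iint XU\,\big(U_s\phi_s-\nabla U\cdot\nabla\phi\big)=\iint X\phi\,\Big(\frac12U_s^2-\frac12|\nabla U|^2+\frac{|U|^{p+1}}{p+1}\Big).
\end{equation}
Choose $\phi=\Phi(s-\omega\cdot y)\,\chi(y/R,s/R)$, where $\Phi=\arctan$. Here $\chi\ge0$ is smooth, supported in $B(0,1)\times(-1,1)$, and equal to $1$ near the origin. Since $X$ annihilates $\Phi(s-\omega\cdot y)$, identity \eqref{mom} gives
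\[
\iint\Phi'(s-\omega\cdot y)\,\chi(y/R,s/R)\,(XU)^2\,dy\,ds\le C\,I(R).
\]
Letting $R\to\infty$, we obtain $XU=0$. As $\omega$ is arbitrary, $U$ is constant. The constant is zero because $I(R)\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{nc}}
Suppose that the proposition is false. Then, for each $k\ge1$, there are a solution $u_k$ in some cone and a point $z^0$ with $\Theta(z^0,d(z^0)/4k)>1$. All the $u_k$ satisfy \eqref{A} and \eqref{B} with the same constant $K_0$.

\medskip\noindent
\emph{Step 1: choice of a point and a scale.} Fix $k$, and let
\[
r(z)=\sup\{h\le d(z)/2:\ \Theta(z,h)\le1\}.
\]
Then $r(z^0)<d(z^0)/4k$. Since $\mu>0$ and $u_k\in C_tL^{p+1}_{loc}$, the function $r$ is bounded below by a positive constant on each compact subset of $\{d>0\}$.

Given $z^j$, we choose, if possible, a point $z^{j+1}$ such that $|z^{j+1}-z^j|\le kr(z^j)$ and $r(z^{j+1})<r(z^j)/2$. The total displacement is at most $2kr(z^0)<d(z^0)/2$. So all these points lie in the compact set $\{d\ge d(z^0)/2\}$, and the process stops. Call the last point $z_k=(x_k,t_k)$, and let $h_k=r(z_k)$. Then
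\begin{equation}\label{pick}
h_k<\frac{d(z_k)}{2k}\le\frac1{2k},\qquad \Theta(z_k,h_k)=1,\qquad \Theta(z,h_k/2)\le1\ \text{ if }|z-z_k|\le kh_k .
\end{equation}
Moreover, $d(z)\ge kh_k$ whenever $|z-z_k|\le kh_k$.

\medskip\noindent
\emph{Step 2: compactness.} Define $U_k(y,s)=h_k^\beta u_k(x_k+h_k^\sigma y,t_k+h_ks)$. For $y$ in $\Omega_k=h_k^{-\sigma}(\Omega-x_k)$, this function solves
\begin{equation}\label{resc}
a\,U_{ss}-\Delta U+b\,|U_s|^{m-1}U_s=|U|^{p-1}U,\qquad a=h^{2\sigma-2},\quad b=h^{\beta p-(\beta+1)m},
\end{equation}
with $h=h_k$. We write $a_k,b_k$ for these coefficients. For strong damping, $b_k=1$. For weak damping, $a_k=1$ and $b_k\to0$.

Since $h_k^\sigma\le h_k$, \eqref{pick} gives
\[
\int_{B(0,1)}|U_k(0)|^{p+1}=1,\qquad \int_{B(y,2^{-\sigma})}|U_k(s)|^{p+1}\le2^\mu\quad\text{if }|y|+|s|\le k .
\]
By \eqref{B} with $h=h_k$, it follows that $U_k$ is bounded in $L^\infty_{loc}(\R;H^1_{loc})$, and that $\sqrt{a_k}\,\partial_sU_k$ is bounded in $L^\infty_{loc}(\R;L^2_{loc})$. Next, \eqref{A} with $h=Rh_k$ gives, for $R\le 2k/3$,
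\begin{equation}\label{mor}
\int_{-R}^R\int_{B(0,R^\sigma)}\Big(\frac{a_k(\partial_sU_k)^2+|\nabla U_k|^2+|U_k|^{p+1}}R+b_k|\partial_sU_k|^{m+1}\Big)dy\,ds\le K_0R^{-\mu}.
\end{equation}
In both regimes, $\partial_sU_k$ is thus bounded in $L^2_{loc}(\R^{n+1})$. The embedding of $H^1_{loc}$ in $L^{p+1}_{loc}$ is compact. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence of $U_k$ converges in $C_{loc}(\R;L^{p+1}_{loc})$ to a function $U$. This limit satisfies
\begin{equation}\label{nontriv}
\int_{B(0,1)}|U(y,0)|^{p+1}dy=1 .
\end{equation}

\medskip\noindent
\emph{Step 3: strong damping.} By \eqref{mor} and lower semicontinuity,
\[
\int_{-R}^R\int_{B(0,R^\sigma)}\Big(\frac{|U|^{p+1}}R+|U_s|^{m+1}\Big)dy\,ds\le K_0R^{-\mu}\qquad\text{for all }R\ge1 .
\]
Letting $R\to\infty$, we first get $U_s=0$. The same bound then gives $\int_{B(0,R^\sigma)}|U|^{p+1}dy\le K_0R^{-\mu}$ for all $R\ge1$. Hence $U=0$, which contradicts \eqref{nontriv}.

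\medskip\noindent
\emph{Step 4: weak damping.} Here $\sigma=1$ and $m<2$, so the damping term in \eqref{resc} tends to zero in $L^1_{loc}$. Since $\partial\Omega$ is compact and $C^1$, we may assume that $\Omega_k$ converges locally to $\R^n$, to a half-space, or to the empty set. The last case is excluded by \eqref{nontriv}.

In the first case, $U$ solves \eqref{und}. In the second case, $U$ solves the equation in the half-space and vanishes outside it. As $U\in L^\infty_{loc}(\R;H^1_{loc}(\R^n))$, its trace on the boundary is zero, and so its odd reflection solves \eqref{und}. In either case, \eqref{mor} shows that this solution satisfies $I(R)=O(R^{-\mu})$. By \eqref{H}, Lemma \ref{liou} applies and gives $U=0$. This again contradicts \eqref{nontriv}. \qed

\subsection{Conclusion of the proof}
Let $t\in[\frac34T,T)$ and $\tau_0=T-t$. If $|x-x_0|\le\frac34\tau_0^\sigma$, then $d(x,t)\ge\tau_0/4$, and Proposition \ref{nc} gives $\Theta((x,t),c_1\tau_0/4)\le1$. Covering by a number of balls that depends only on $c_1$, $n$ and $\sigma$, we get
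\[
\int_{B(x_0,\frac34\tau_0^\sigma)}|u(x,t)|^{p+1}dx\le K\tau_0^{-\mu}.
\]
Now let $h=c_2\tau_0$, where $c_2\le\frac16$ and $\Lambda c_2^\sigma\le\frac14$. Every point $z_1\in B_t\times[2t-T,t]$ satisfies $d(z_1)\ge\tau_0/2\ge3h$. We cover $B_t$ by boundedly many balls of radius $h^\sigma$ centered in $B_t$, and $[2t-T,t]$ by boundedly many intervals of length $2h$. Then \eqref{B} at time $t$ bounds the rest of the first term in \eqref{upper}, and \eqref{A} bounds the second. \qed

\section{Proof of Theorem \ref{t3}}\label{s4}

The upper bound in \eqref{rate} follows from Theorem \ref{t2}, applied at every $x_0$ with initial time $\max\{0,T-1\}$, and from a covering by balls of half the radius. The other claims rely on an energy estimate at a fixed scale.

\subsection{An energy estimate in uniformly local norms}
Fix $t_1\in[0,T)$, let $h=T-t_1$, and set
\[
U(y,s)=h^\beta u(h^\sigma y,t_1+hs),\qquad 0\le s<1 .
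\]
Then $U$ solves \eqref{resc}. Let $q=m+1$ for strong damping and $q=2$ for weak damping. For $R\ge1$ and $\chi=e^{-|y-y_0|/R}$, define
\begin{gather*}
E(s)=\sup_{y_0}\int\chi\,\big(aU_s^2+|\nabla U|^2\big)dy,\qquad Y(s)=\sup_{y_0}\int\chi|U|^qdy,\\
P(s)=\sup_{y_0}\int\chi|U|^{p+1}dy,\qquad \bar P(s)=\max_{[0,s]}P .
\end{gather*}
These functions are finite and continuous on $[0,1)$. Put $\nu=\frac{2(m+1)}{m-1}-n$, which is positive by \eqref{range}.

\begin{lem}\label{ul}
For all $s\in[0,1)$, with $C$ independent of $R$ and $t_1$, we have
\begin{gather}
E(s)+Y(s)\le C\big(E(0)+Y(0)+R^{-\nu}+\bar P(s)\big),\label{u1}\\
P(s)\le C\big(E(s)^{\frac{p+1}2}+Y(s)^{\frac{p+1}q}\big).\label{u2}
\end{gather}
\end{lem}

\begin{proof}
Since $|\nabla\chi|\le\chi/R$, the rescaled form of \eqref{en} gives
\[
\frac12\int\chi\big(aU_s^2+|\nabla U|^2\big)(s)+b\int_0^s\!\!\int\chi|U_s|^{m+1}\le\frac12E(0)+P(s)+\frac1R\int_0^s\!\!\int\chi|U_s||\nabla U| .
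\]
For strong damping, $b=1$. We use $\int\chi=CR^n$ and Young's inequality in the form
\[
R^{-1}|U_s||\nabla U|\le\tfrac12|U_s|^{m+1}+|\nabla U|^2+CR^{-\frac{2(m+1)}{m-1}} .
\]
For weak damping, $a=1$, and we simply use $|U_s||\nabla U|\le U_s^2+|\nabla U|^2$. With $D(s)=\sup_{y_0}\int_0^s\int\chi|U_s|^q$, we obtain in both cases
\[
E(s)+D(s)\le C\Big(E(0)+R^{-\nu}+\bar P(s)+\int_0^sE\Big).
\]
Gronwall's lemma and the bound $Y(s)\le C(Y(0)+D(s))$ give \eqref{u1}.

On each unit cube $Q$, the weight $\chi$ is comparable to a constant, uniformly in $R\ge1$. In particular, $\int_Q|\nabla U|^2\le CE$ and $\int_Q|U|^q\le CY$. By the Sobolev inequality,
\[
\int_Q|U|^{p+1}\le CE^{\frac{p-1}2}\int_Q|\nabla U|^2+CY^{\frac{p+1-q}q}\int_Q|U|^q .
\]
Multiplying by the weight and summing over a tiling of $\R^n$, we get \eqref{u2}.
\end{proof}

\subsection{The lower bounds}
\emph{Proof of i).} By scaling and H\"older's inequality,
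\begin{equation}\label{data}
E(0)+Y(0)\le CR^n\big(Z(t_1)+Z(t_1)^{\frac q{p+1}}\big).
\end{equation}
Let $\eta=E(0)+Y(0)+R^{-\nu}$ and $\alpha=\frac{p+1}q$, so that $1<\alpha\le\frac{p+1}2$. As long as $\eta+\bar P(s)\le1$, Lemma \ref{ul} gives $\bar P(s)\le C(\eta+\bar P(s))^\alpha$. Also, $P(0)\le C\eta^\alpha$ if $\eta\le1$. By continuity, there is $\eta_0=\eta_0(n,m,p)>0$ such that $\eta\le\eta_0$ implies $P\le\eta$ on $[0,1)$.

We fix $R$ with $R^{-\nu}\le\eta_0/2$. By \eqref{data}, we can then fix $\e_0$ so that $Z(t_1)<\e_0$ implies $\eta\le\eta_0$.

Suppose that $Z(t_1)<\e_0$. Then $\|u(t)\|_{L^{p+1}(Q)}$ is bounded, uniformly over unit cubes $Q$ and $t\in[t_1,T)$. For every $\e>0$, we have
\[
\|u\|^2_{L^{p+1}(Q)}\le\e\|\nabla u\|_{L^2(Q)}^2+C_\e\|u\|_{L^2(Q)}^2 .
\]
Summing over $Q$, we find a constant $K$ such that
\[
\int|u|^{p+1}\le\tfrac14\|\nabla u\|_{L^2}^2+K\|u\|_{L^2}^2\qquad\text{on }[t_1,T).
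\]
By \eqref{en} with $\varphi=1$, the total energy is nonincreasing. Hence $\|u_t\|_{L^2}^2+\|\nabla u\|_{L^2}^2\le K'(1+\|u\|_{L^2}^2)$ on $[t_1,T)$. Gronwall's lemma now bounds $\|u\|_{L^2}$, and therefore the whole energy norm, up to time $T$. This contradicts blow-up, so $Z(t_1)\ge\e_0$.

\medskip\noindent
\emph{Proof of ii).} Suppose that the upper limit is zero. Take $R=1$ and fix $s_*\in(0,1)$. By a covering argument, $\bar P(s_*)\to0$ as $t_1\to T$. From \eqref{u1}, \eqref{data} and the upper bound in \eqref{rate}, we get
\[
E(s_*)+P(s_*)\le C(K+1)\qquad\text{for $t_1$ close to $T$},
\]
where $C$ does not depend on $s_*$. At time $t=t_1+s_*h$, we have $T-t=(1-s_*)h$, and thus
\[
Z(t)\le C(1-s_*)^\mu\big(E(s_*)+P(s_*)\big)\le C(K+1)(1-s_*)^\mu .
\]
For $s_*$ close to $1$, this contradicts the lower bound in i).

When $n=1$, the positivity of $\limsup(T-t)^\beta\|u(t)\|_{L^\infty}$ follows at once. Its finiteness follows from \eqref{rate} and the embedding $H^1\subset L^\infty$ in the rescaled variables. \qed

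\subsection{Proof of Corollary \ref{cor}}
In this range, the source is locally Lipschitz from $H_0^1$ to $L^2$, and the damping is monotone. We use the resulting local theory \cite{GT,CEL}. All data in $H_0^1\times L^2$ generate a unique maximal finite energy solution, which blows up if its existence time is finite. If the data of $u_k$ converge to those of $u$, then the existence times satisfy $\liminf T_k\ge T$. Moreover, $(u_k,\partial_tu_k)\to(u,u_t)$ in $H_0^1\times L^2$, locally uniformly on $[0,T)$.

Suppose that $T<\infty$ and that $T_k\ge T+\eta$ along a subsequence, where $0<\eta\le\min\{\frac T4,\frac15\}$. We apply Theorem \ref{t2} to $u_k$ at every $x_0$, with initial time $T-4\eta$ and vertex at time $T+\eta$. This bounds the integral of $A$ over unit balls, uniformly in $k$ and in $t\in[T-\frac\eta4,T]$. The same bound then holds for $u$ on $[T-\frac\eta4,T)$. Hence $Z(t)\to0$ as $t\to T$, which contradicts \eqref{rate}. \qed

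\appendix

\section{Some elementary inequalities}\label{appA}

\begin{lem}
For every $\e>0$, there is $C_\e$ such that, for all $v,w\ge0$ and $0<\xi\le1$,
\begin{align}
\xi^{-\sigma}vw&\le\e\big(v^{p+1}+w^2\big)+C_\e\xi^{-\beta(p+1)},\label{Y1}\\
vw^m&\le\e\big(v^{p+1}+\xi w^{m+1}\big)+C_\e\xi^{-\beta(p+1)},\label{Y2}\\
\xi^{1-\sigma}vw&\le\e\big(\xi v^{m+1}+w^2\big)+C_\e\xi^{-\beta(p+1)}\qquad\text{if }m\ge m_* .\label{Y3}
\end{align}
\end{lem}

\begin{proof}
Each inequality is Young's inequality with three factors.

For \eqref{Y1}, we use the exponents $p+1$, $2$ and $\frac{2(p+1)}{p-1}$, and note that $\sigma\frac{2(p+1)}{p-1}=\beta(p+1)$.

For \eqref{Y2}, we write $vw^m=v\cdot(\xi^{\frac m{m+1}}w^m)\cdot\xi^{-\frac m{m+1}}$, and use the exponents $p+1$, $\frac{m+1}m$ and $\frac{(m+1)(p+1)}{p-m}$. The remainder is $\xi^{-\frac{m(p+1)}{p-m}}\le\xi^{-\beta(p+1)}$.

For \eqref{Y3}, we write the left-hand side as $(\xi^{\frac1{m+1}}v)\cdot w\cdot\xi^{\frac m{m+1}-\sigma}$, and use the exponents $m+1$, $2$ and $\frac{2(m+1)}{m-1}$. Since $2\sigma=\frac{m(p-1)}{p-m}$ in this case, we have
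\[
\Big(\sigma-\frac m{m+1}\Big)\frac{2(m+1)}{m-1}=\frac{m(p+1)}{p-m}=\beta(p+1).\qedhere
\]
\end{proof}

\section{A conservation law for weak solutions}

The next lemma is proved by a commutator argument in the spirit of \cite{CET}. We write $\Box=\partial_s^2-\Delta$. For $n\ge3$ and $r=\frac{2(n+1)}{n-1}$, we use the Strichartz estimate \cite{KT}: if $v$ has compact support in $\R^{n+1}$ and $\Box v=g_1+g_2$, then
\begin{equation}\label{str}
\|v\|_{L^r(\R^{n+1})}\le C\big(\|g_1\|_{L^{r'}(\R^{n+1})}+\|g_2\|_{L^1_s\dot H^{-1/2}_y}\big).
\end{equation}

\begin{lem}\label{cons}
Let $p$ and $U$ be as in Lemma \ref{liou}, without the assumption on $I(R)$. Then \eqref{mom} holds for every constant vector field $X$ and every $\phi\in C_c^\infty(\R^{n+1})$.
\end{lem}

\begin{proof}
Let $f(U)=|U|^{p-1}U$, and let a superscript $\eta$ denote mollification in $(y,s)$ at scale $\eta$. We multiply $\Box U^\eta=f(U)^\eta$ by $\phi XU^\eta$ and integrate by parts. This gives \eqref{mom} for $U^\eta$, up to the error
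\[
\mathcal E_\eta=\iint\phi\,\big(f(U)^\eta-f(U^\eta)\big)XU^\eta .
\]
All the other terms converge as $\eta\to0$, so it suffices to show that $\mathcal E_\eta\to0$. If $n\le2$, then $U\in L^{2p}_{loc}$, so $f(U)^\eta-f(U^\eta)\to0$ in $L^2_{loc}$ and we are done.

Let $n\ge3$. We have $U\in L^{2n/(n-2)}_{loc}(\R^{n+1})$. Hence $U\in L^r_{loc}$ and, by the assumption on $p$, $|U|^{p-1}\in L^{(n+1)/2}_{loc}$. Note that $\frac1{r'}=\frac1r+\frac2{n+1}$. We claim that, for each compact set $\mathcal K$,
\begin{equation}\label{mod}
\varpi(\eta):=\sup_{|z|\le\eta}\|U(\cdot+z)-U\|_{L^r(\mathcal K)}=o(\eta^{1/2}).
\end{equation}

To see this, let $V=U(\cdot+z)-U$ and $\chi\in C_c^\infty(\R^{n+1})$. Then $\Box(\chi V)=W\chi V+g$, where
\[
|W|\le p\big(|U|+|U(\cdot+z)|\big)^{p-1},\qquad g=2\chi_sV_s-2\nabla\chi\cdot\nabla V+V\Box\chi .
\]
By continuity of translations, $\|g\|_{L^2_sL^2_y}=o(1)$, uniformly for $|z|\le\eta$. By the equation, all second derivatives of $U$ lie locally in $L^2_sH^{-1}_y$, so $\|g\|_{L^2_sH^{-1}_y}=O(\eta)$. Interpolation gives $\|g\|_{L^2_sH_y^{-1/2}}=o(\eta^{1/2})$. Since $g$ is supported in a fixed compact set, the same bound holds in $L^1_s\dot H^{-1/2}_y$. From \eqref{str} and H\"older's inequality,
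\[
\|\chi V\|_{L^r}\le C\|W\|_{L^{(n+1)/2}(\operatorname{supp}\chi)}\|\chi V\|_{L^r}+o(\eta^{1/2}).
\]
The left-hand side is finite. If the support of $\chi$ is small and $\eta$ is small, the first term on the right can be absorbed. A partition of unity yields \eqref{mod}.

Now take for $\mathcal K$ the support of $\phi$. On $\mathcal K$, H\"older's inequality bounds both $f(U)^\eta-f(U)$ and $f(U)-f(U^\eta)$ in $L^{r'}$ by $O(\varpi(\eta))$. The derivative of the mollifier has mean zero, so $\|XU^\eta\|_{L^r(\mathcal K)}=O(\varpi(\eta)/\eta)$. Therefore $\mathcal E_\eta=O(\varpi(\eta)^2/\eta)$, which tends to zero by \eqref{mod}.
\end{proof}

\end{document}
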